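\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\thesection}{\Roman{section}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{The Kramers rate for non-Markovian systems out of equilibrium:
a unique escape path and its exact prefactor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the escape of a particle from a potential well under weak Gaussian
noise that is correlated in time and unrelated to the friction. We assume
that the correlation decreases with the time lag, that the force is convex
between well and barrier, and that the damping is above critical. We prove
that the optimal escape path is then unique and nondegenerate at every
correlation time. This yields the Kramers rate, exponent and prefactor, with
no free parameter and no hypothesis on the path or on the stationary state.
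For a cubic barrier and one finite correlation time the rate is found in
closed form.
\end{abstract}

\section{Introduction: Escape without a temperature}

A particle trapped in a potential well and shaken by its surroundings will
eventually cross the barrier. For a thermal bath without memory, Kramers
obtained the crossing rate from the barrier height and two curvatures
\cite{Kramers,HTB}. His method needs the Boltzmann distribution in the well.
When the noise is colored and is not balanced by the friction, that
distribution is lost. Bolivar \cite{Bolivar} proposed a rate for this
situation, his Eq.~(37), by inserting a trial Boltzmann factor into Kramers'
method. Its exponent is $\beta V(x_b)$, where $V(x_b)$ is the barrier height,
and the parameter $\beta$ is left undetermined.

Path integrals identify the exponent with the action of an optimal path, or
instanton \cite{LV,BMN,Dykman}, and formally express the prefactor through
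the fluctuations around it \cite{LM,BR}. Recent work on active particles
gives expansions for short and long correlation times, interpolations between
them, and numerical paths \cite{WKL,Seinen,CP}. Prefactors have been proved
for diffusions with a Gibbs measure \cite{LS,LRS}. Nectoux \cite{Nectoux} has
now treated non-Gibbsian diffusions with white noise in every coordinate,
provided the drift is a smooth gradient plus a field orthogonal to it. This
amounts to assuming a smooth quasipotential, and it does not cover a colored
force.

Out of equilibrium, a determinant formula for the prefactor rests on knowing
the optimal paths: how many there are, and whether time translation is their
only zero mode. This cannot be taken for granted. Optimal paths do bifurcate
under colored noise \cite{EM}, and at a bifurcation the Arrhenius form fails
\cite{MS}. The closest uniqueness results known to us concern Hartree
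equations, to which the problem reduces for a massless particle in a cubic
potential. They treat the exponential kernel \cite{Lopes} and Riesz kernels
\cite{Choquard}.

In this paper we prove uniqueness and nondegeneracy for every convex force
and every integrable nonincreasing correlation function, with inertia allowed
as long as the damping stays above critical. We then prove the rate formula
and the exponential law of the escape time. All hypotheses can be read off
from the Langevin equation. The noise need not have a Markovian embedding,
and the system need not be close to equilibrium. The main tools are two
nonlocal inequalities, modeled on Minkowski's inequality for mixed areas
\cite{Schneider} and on the variance inequality of Brascamp and Lieb
\cite{BL}.

The plan is the following:

I. Introduction: Escape without a temperature

II. Setting up the Langevin model

III. The optimal path: Unique and nondegenerate

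IV. Kramers rate: Exponent and prefactor

V. Summary and open problems

Appendix A: Derivation of the escape rate [Eq.~(\ref{rate})]

Appendix B: A solvable example

\section{Setting up the Langevin model}

The particle has mass $m\ge0$ and friction constant $\gamma>0$, and it feels
the force $f=-V'$. It starts at rest at the bottom $x=0$ of the well and obeys
\begin{equation}\label{lang}
\Lambda X=f(X)+\sqrt\varepsilon\,\eta(t),\qquad
\Lambda=m\partial_t^2+\gamma\partial_t .
\end{equation}
The noise is centered, stationary and Gaussian, with
\begin{equation}
\langle\eta(t)\eta(0)\rangle=C(t)=2D\delta(t)+c(t).
\end{equation}
The barrier top is at $x_b>0$. The escape time $\tau$ is the first time at
which $X$ reaches a given point $x_c>x_b$. We assume throughout:

\begin{itemize}
\item[(N)] $C\neq0$, $D\ge0$, and $c$ is even, integrable and nonincreasing
on $(0,\infty)$.
\item[(V1)] $V$ is smooth, $V(0)=0$, and $V''(0)>0>V''(x_b)$. We have $V'>0$
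on $(0,x_b)$, and $V'<0$ on $(-\infty,0)$ and $(x_b,x_c]$. Also
$V'(-\infty)=-\infty$, and $V''$ is bounded.
\item[(V2)] $f''\ge0$ on $[0,x_b]$.
\item[(V3)] $4m\sup V''<\gamma^2$.
\end{itemize}

Values beyond $x_c$ do not affect $\tau$, and we continue $V$ there with
$V'<0$, keeping these bounds. Condition (N) admits thermal noise plus any
number of Ornstein--Uhlenbeck forces, as well as Gaussian or integrable
power-law correlations. Condition (V2) holds for cubic and sinusoidal
barriers, for the symmetric quartic double well, and for the shallower well
of a tilted one. The global conditions may require modifying the wall to the
left of the well. The rate will not depend on how this is done.

Choose $k>\sup V''$ with $4mk<\gamma^2$. The causal Green function $G$ of
$\Lambda+k$ is positive for $t>0$, decays exponentially, and has integral
$1/k$. The function $F(x)=f(x)+kx$ is increasing, and (\ref{lang}) becomes
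\begin{equation}\label{int}
X=z+G*F(X).
\end{equation}
Here $X=z=0$ for $t<0$, the function $z$ is continuous, and
\begin{equation}\label{trans}
|z(t)-\sqrt\varepsilon\,\zeta(t)|\le\sqrt\varepsilon\,Ze^{-\alpha t}
\quad(t\ge0),\qquad \zeta=G*\eta ,
\end{equation}
with $Z$ bounded in probability. We use only (\ref{int}) and (\ref{trans}).
The letters $K$ and $\alpha$ denote positive constants that may change from
line to line. Since $F'(0)<k$, Eq.~(\ref{int}) is a contraction near zero,
which gives:

\begin{itemize}
\item[(W)] If $z$ is uniformly small on $(-\infty,t_0]$, then (\ref{int}) has
a unique small solution there, and it is bounded by $K\sup_{t\le t_0}|z|$.
\end{itemize}

The model of \cite{Bolivar}, Eqs.~(10) and (11) there, has this form. One
exponentially correlated noise $\Psi$ drives the momentum and the position,
with couplings $b_1$ and $b_2$. Eliminating the momentum gives
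$\Lambda X=f(X)+(b_1+\gamma b_2)\Psi+m\,\partial_t(b_2\Psi)$. Let the constant
called $D$ there equal $\varepsilon$, and keep $b=b_2/b_1\ge0$ fixed. The
decaying mean of $\Psi$ and the time dependence of the couplings only
contribute to the transient in (\ref{trans}). The stationary part has
\begin{equation}\label{bol}
C(t)=(1+\gamma b)^2\left[\frac{2t_*^2}{t_c}\delta(t)
+\Big(1-\frac{t_*^2}{t_c^2}\Big)e^{-|t|/t_c}\right],\qquad
t_*=\frac{mb}{1+\gamma b}.
\end{equation}
Thus (N) holds when the correlation time satisfies $t_c\ge t_*$. This
includes all $t_c$ if $b=0$, and all $b$ if $t_c\ge m/\gamma$.

\section{The optimal path: Unique and nondegenerate}

A force history $h$ costs the action $\frac12\|h\|^2$, where
$\|h\|^2=\int|\hat h|^2\hat C^{-1}d\omega/2\pi$. The histories of finite
action form a Hilbert space $H\subset L^2$, in which
$(h,C*\phi)=\int h\phi$. We write
\[
E(\phi_1,\phi_2)=\int\phi_1\,(C*\phi_2),\qquad E(\phi)=E(\phi,\phi).
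\]
For $h\in H$ the function $G*h$ vanishes at $\pm\infty$ and has $C^{1/2}$
norm at most $K\|h\|$. By (W), the equation $\Lambda x=f(x)+h$ has a unique
solution $x[h]$ with $x(-\infty)=0$. The activation energy is
\begin{equation}\label{S}
S=\inf\Big\{\tfrac12\|h\|^2:\ \sup_t x[h](t)\ge x_b\Big\}.
\end{equation}
An \emph{instanton} is a pair $(x,p)$, with $p$ bounded, such that
\begin{equation}\label{inst}
\Lambda x=f(x)+C*p,\quad \Lambda^Tp=f'(x)p,\quad
x(-\infty)=0,\quad x(\infty)=x_b,
\end{equation}
where $\Lambda^T=m\partial_t^2-\gamma\partial_t$. Lemma~\ref{exist} in
Appendix A shows that (\ref{S}) is attained and that every minimizer is
$C*p$ for some instanton.

\paragraph{The linearized motion.}
Let $x$ be any continuous path from $0$ to $x_b$, and put $L=\Lambda-f'(x)$.
The Riccati equation
\begin{equation}\label{ric}
m\dot r=mr^2+\gamma r-f'(x)
\end{equation}
has a bounded solution with $\inf(\gamma+2mr)>0$ and
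$r(-\infty)<0<r(\infty)$. For $m=0$ this is clear. For $m>0$, take the larger
roots of $mr^2+\gamma r=\inf f'$ and of $mr^2+\gamma r=\sup f'$, which are
real by (V3). Backward in time, the flow preserves and contracts the interval
between them. So there is one entire solution in this interval, and its
limits are the larger roots belonging to $f'(0)$ and $f'(x_b)$.

We now have
\begin{equation}\label{fac}
L=(\partial_t-r)M,\qquad M=\gamma+mr+m\partial_t .
\end{equation}
We shall also need $A=\gamma+2mr-m\partial_t$. The operators $M$, $A$ and
their transposes are invertible on bounded functions. Their inverses preserve
positivity and are exponentially localized. By (\ref{fac}), the bounded
solutions of $L^Tp=0$ are the multiples of $\exp(-\int r)$, which decays
exponentially at both ends.

For $h$ in $L^2$ or $L^\infty$, the equation $Lu=h$ has a bounded solution
exactly when $\int ph=0$. This solution, denoted $L^{-1}h$, is unique and
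satisfies
\[
Mu=p^{-1}\int_{-\infty}^tph=-p^{-1}\int_t^\infty ph .
\]
Using the first form for $t<0$ and the second for $t>0$, we see that $L^{-1}$
has a kernel bounded by $Ke^{-\alpha|t-s|}$.

Along an instanton we define a symmetric operator $\mathcal K$ on
$H_1=\{h\in H:\int ph=0\}$ by
\begin{equation}\label{K}
(h,\mathcal Kh)=\int p\,f''(x)\,(L^{-1}h)^2\,dt .
\end{equation}
It is of trace class, because $pf''(x)$ is integrable and
$|L^{-1}h|\le K\|h\|$. Finally, for positive $\phi\in C^2$ with
$\phi,\dot\phi,\ddot\phi\in L^1$, put
\begin{equation}\label{B}
B(\phi)=\int\max_{0\le y\le x_b}\big[y\Lambda^T\phi-f(y)\phi\big]dt
=\int_0^{x_b}\!dy\int\big(\Lambda^T\phi-f'(y)\phi\big)_+dt .
\end{equation}
The two forms agree by (V2).

\begin{theorem}\label{one}
(a) Up to time translation there is exactly one instanton. Its path $x$ is
increasing, and $p$ is positive and log-concave.

(b) The activation energy is
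\begin{equation}\label{dual}
S=\frac{E(p)}2=\min_\phi\frac{B(\phi)^2}{2E(\phi)} .
\end{equation}

(c) The eigenvalues of $\mathcal K$ satisfy
$1=\mu_0>\mu_1\ge\mu_2\ge\dots\ge0$. The eigenvector for $\mu_0$ is the
translation mode $C*\dot p$.
\end{theorem}

The proof occupies the rest of this section.

\paragraph{Every instanton is monotone.}
By (N), $c(t)=\int\mathbf 1_{|t|\le\ell}\,\nu(d\ell)$ almost everywhere, for
a positive measure $\nu$. Hence
\[
E(\phi)=2D\int\phi^2+\int E_\ell(\phi)\,\nu(d\ell),\qquad
E_\ell(\phi)=\iint_{|t-s|\le\ell}\phi(t)\phi(s)\,dt\,ds .
\]
Let $(x,p)$ be an instanton. By (\ref{inst}), both functions are smooth with
bounded derivatives. Define
\begin{equation}
J=Dp^2+\int J_\ell\,\nu(d\ell),\qquad
J_\ell(t)=\int_{t-\ell}^tp(s)p(s+\ell)\,ds .
\end{equation}
Then $\dot J=p\,(C*\dot p)$. Differentiating (\ref{inst}) gives
$L\dot x=C*\dot p$. In particular $p\ne0$, since $\dot x\not\equiv0$, and so
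$J>0$. By (\ref{fac}), $pL\dot x=\partial_t(pM\dot x)$. Integrating from
$-\infty$, we find
\begin{equation}\label{flux}
pM\dot x=A^T(p\dot x)=J .
\end{equation}
Thus $\dot x$ has the constant sign of $p$, and both must be positive.
Differentiating (\ref{ric}) now gives
\begin{equation}\label{rdot}
\dot r=A^{-1}\big(f''(x)\dot x\big)\ge0 ,
\end{equation}
so $p$ is log-concave.

\paragraph{An inequality of Minkowski type.}
We claim that
\begin{equation}\label{mink}
E(\phi)-E(p)\le2\,[B(\phi)-B(p)]\qquad\text{if }\int\phi=\int p,
\end{equation}
with equality only if $\phi$ is a translate of $p$. Put
$W_\phi(t)=\int_t^\infty\phi$ and
\[
I_\phi(t)=\max_{-\infty\le t'\le\infty}\big[\phi(t')-r(t)W_\phi(t')\big].
\]
This is a support function of the plane curve $(W_\phi,\phi)$. It is bounded
and Lipschitz in $t$. For $\phi=p$ the maximum is attained at $t'=t$, because
$r$ is nondecreasing.

First we compare the values of $E$. Define $s'(s)$ by $W_\phi(s')=W_p(s)$,
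and let $d_s(\ell)=W_p(s+\ell)-W_\phi(s'+\ell)$. Since
$\phi(s')ds'=p(s)ds$,
\[
E_\ell(\phi)-E_\ell(p)=2\int p(s)\,d_s(\ell)\,ds .
\]
We have $d_s(0)=0$. With $t=s+\ell$, the definition of $I_\phi$ gives
\begin{equation}\label{gron}
\partial_\ell d_s=\phi(s'+\ell)-p(t)\le I_\phi(t)-I_p(t)-r(t)\,d_s .
\end{equation}
The integrating factor is $1/p$, so
$d_s(\ell)\le p(s+\ell)\int_s^{s+\ell}(I_\phi-I_p)/p$. Therefore
$E_\ell(\phi)-E_\ell(p)\le2\int(I_\phi-I_p)J_\ell/p$. For the white part,
(\ref{gron}) at $\ell=0$ gives $\int\phi^2-\int p^2\le\int p\,(I_\phi-I_p)$.
Adding up, using (\ref{flux}) and integrating by parts, we obtain
\begin{equation}\label{half}
E(\phi)-E(p)\le2\int(I_\phi-I_p)\,M\dot x
=2\int\dot x\,M^T(I_\phi-I_p).
\end{equation}

Next we bound the right side. Let $I_\phi$ be differentiable at $t$, and let
$t'$ be a maximizer. Then $\dot I_\phi(t)=-\dot r(t)W_\phi(t')$ and
$\dot\phi(t')=-r(t)\phi(t')$. The second relation also holds at
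$t'=\pm\infty$, where both sides vanish. With (\ref{ric}),
\begin{align*}
M^TI_\phi(t)&=\gamma\phi(t')-m\dot\phi(t')-f'(x(t))\,W_\phi(t')\\
&=\int_{t'}^\infty\big(\Lambda^T\phi-f'(x(t))\phi\big)
\le\int\big(\Lambda^T\phi-f'(x(t))\phi\big)_+ .
\end{align*}
For $\phi=p$ this is an equality, since the integrand is then nonpositive
before $t$ and nonnegative after it. Inserting this in (\ref{half}) and
substituting $y=x(t)$ proves (\ref{mink}).

Equality in (\ref{mink}) forces equality in (\ref{gron}) at $\ell=0$ for all
$s$. Then $s'$ is a maximizer for $I_\phi(s)$, so
$\dot\phi(s')=-r(s)\phi(s')$. It follows that
$\frac{d}{ds}\phi(s')=\dot p(s)$. Hence $\phi(s')=p(s)$ and $ds'/ds=1$, so
$\phi$ is a translate of $p$.

\paragraph{Uniqueness.}
For an instanton the maximum in (\ref{B}) is attained at $y=x(t)$. Thus
$B(p)=\int p\,(\Lambda x-f(x))=E(p)$. Let $(\tilde x,\tilde p)$ be another
instanton. Apply (\ref{mink}) to $\phi=\lambda\tilde p$, with
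$\lambda=\int p/\int\tilde p$. This gives
\[
E(p)\le(2\lambda-\lambda^2)E(\tilde p)\le E(\tilde p).
\]
The two instantons can be exchanged, so $\lambda=1$ and equality holds in
(\ref{mink}). Hence $\tilde p$ is a translate of $p$, and
$\tilde x=x[C*\tilde p]$ is the same translate of $x$. This proves (a), and
$S=E(p)/2$.

Now (\ref{mink}) reads $E(\phi)\le2B(\phi)-2S$. It implies
$2SE(\phi)\le4SB(\phi)-4S^2\le B(\phi)^2$. The quotient in (\ref{dual}) is
unchanged when $\phi$ is multiplied by a constant, so (b) follows.

\paragraph{Nondegeneracy.}
By (V2), $\mathcal K\ge0$. Given $h\in H_1$, put $u=L^{-1}h$ and define
$\phi=pq$ by
\[
\dot q=-A^{-1}(f''u),\qquad E(p,\phi)=0 ,
\]
where $f''$ stands for $f''(x)$. Then $L^T\phi=-pA\dot q=pf''u$, and so
$\mathcal Kh=C*\phi$. For $h=C*\dot p$ we get $u=\dot x$ and $\phi=\dot p$,
so $1$ is an eigenvalue. In general, if $\mathcal Kh=\mu h$ with $\mu>0$,
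then
\begin{equation}\label{mu}
E(\phi)=\|\mathcal Kh\|^2=\mu\int pf''u^2 .
\end{equation}

Choose the constant $\bar q$ so that $\phi_0=\phi-\bar qp$ has integral zero.
Then $E(\phi_0)=E(\phi)+\bar q^2E(p)$. Let $g=p^{-1}\int_{-\infty}^t\phi_0$.
This function grows at most linearly, and $q_0:=q-\bar q=\dot g-rg$.

Put $e=A^{-1}(f''u^2/\dot x)$, defined through the positive kernel of
$A^{-1}$. By (\ref{flux}) and Tonelli's theorem,
\begin{equation}\label{Je}
\int Je=\int pf''u^2<\infty .
\end{equation}
In particular $e$ is finite and continuous. For every constant $y$,
Eq.~(\ref{rdot}) gives
\begin{equation}\label{P}
P_t(y):=e(t)+2y\dot q(t)+y^2\dot r(t)
=A^{-1}\!\left[\frac{f''(u-y\dot x)^2}{\dot x}\right](t)\ge0 .
\end{equation}
Let a subscript $+$ denote evaluation at $s+\ell$. The key identity is
\begin{equation}\label{sos}
\int J_\ell e-E_\ell(\phi_0)=\int pp_+\left[\int_s^{s+\ell}
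P_t\Big(\frac{g+g_+}2\Big)dt+\frac{(r_+-r)(g_+-g)^2}4\right]ds .
\end{equation}
To check it, expand the right side. The terms containing $e$ give
$\int J_\ell e$, and the others give
\[
\int pp_+\Big[(g+g_+)(q_{0+}-q_0)+\tfrac12(r_+-r)(g^2+g_+^2)\Big]ds .
\]
Since $q_0=\dot g-rg$, integration by parts yields
\[
\int pp_+gq_0=\tfrac12\int pp_+(r_+-r)g^2,\quad
\int pp_+g_+q_{0+}=-\tfrac12\int pp_+(r_+-r)g_+^2 .
\]
What remains is $\int pp_+(gq_{0+}-g_+q_0)$. This equals $-E_\ell(\phi_0)$,
because $pg$ is a primitive of $\phi_0$. For the white part, two integrations
by parts give
\begin{equation}\label{sos0}
\int p^2e-2\int\phi_0^2=\int p^2P_t(g(t))\,dt .
\end{equation}

The right sides of (\ref{sos}) and (\ref{sos0}) are nonnegative. Adding them
with the weights $\nu$ and $D$, we get $E(\phi)\le E(\phi_0)\le\int Je$. By
(\ref{mu}) and (\ref{Je}), $\mu\le1$.

Suppose $\mu=1$. Then $\bar q=0$, and either (\ref{sos0}) vanishes or
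(\ref{sos}) vanishes for some $\ell>0$. At a zero $y$ of the nonnegative
polynomial $P_t$ we have $\dot q+y\dot r=0$. In the first case this gives
$\dot q=-g\dot r$. In the second case it gives
$\dot q=-\frac12(g+g_+)\dot r$, and the last term of (\ref{sos}) shows that
$g_+=g$ wherever $\dot r>0$. So $\dot q=-g\dot r$ in both cases.

As $q=\dot g-rg$, this means $\ddot g=r\dot g$, or $\dot g=\text{const}/p$.
Since $g$ grows at most linearly, it is constant. Hence $\phi$ is a multiple
of $\dot p$, and the eigenvalue $1$ is simple. This completes the proof of
Theorem~\ref{one}.

\section{Kramers rate: Exponent and prefactor}

By Theorem~\ref{one}, the product $\prod_{j\ge1}(1-\mu_j)$ converges to a
positive number that depends only on $V$, $m$, $\gamma$ and $C$. This is what
the rate formula needs.

\begin{theorem}\label{two}
Assume (N) and (V1)--(V3). Let $(x,p)$ be the instanton, and set
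\begin{equation}\label{rate}
\Gamma=\frac1{2\pi}\left(\frac{E(\dot p)}{E(p)}\right)^{1/2}
\prod_{j\ge1}(1-\mu_j)^{-1/2}\;e^{-S/\varepsilon}.
\end{equation}
Then $\sup_{T\ge0}\big|\mathbb P(\tau>T)-e^{-\Gamma T}\big|\to0$ as
$\varepsilon\to0$.
\end{theorem}

The proof is given in Appendix A. Without the product, (\ref{rate}) is Rice's
rate of upcrossings of the level $2S$ by the filtered noise
$\sqrt\varepsilon\int p(t-s)\eta(t)\,dt$. The product accounts for the
curvature of the boundary between the noise histories that lead to escape and
those that do not.

In the notation of \cite{Bolivar}, the parameter in the exponent is therefore
\begin{equation}\label{beta}
\beta=\frac1{\varepsilon V(x_b)}\,\min_\phi\frac{B(\phi)^2}{2E(\phi)} .
\end{equation}
Every trial function bounds it from above. Any solution of (\ref{inst}),
however obtained, gives its exact value. Three regimes deserve comment.

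i) For white noise ($c=0$) the instanton is the time-reversed relaxation
path, with $p=\gamma\dot x/D$. Then $S=\gamma V(x_b)/D$. With
$\varepsilon D=\gamma k_BT$ this is the equilibrium value $\beta=1/k_BT$. The
model (\ref{bol}) is in this regime at $t_c=t_*$.

ii) For $c\neq0$ we have $\hat C(\omega)<\hat C(0)$ at every $\omega\ne0$.
The energy estimate (\ref{energy}) below then gives
$S>2\gamma V(x_b)/\hat C(0)$. Escape is exponentially slower than under white
noise of the same zero-frequency strength.

iii) Let $D=0$ and $c(t)=c_0(t/t_c)$ with $c_0$ continuous, and let
$f_m=\max_{[0,x_b]}|f|$. Then $B(\phi)\ge f_m\int\phi$ and
$E(\phi)\le c_0(0)(\int\phi)^2$. Trial functions of width $\sqrt{t_c}$
saturate both bounds as $t_c\to\infty$. Hence $S\to f_m^2/2c_0(0)$, the known
slow-noise limit \cite{LV,BMN}. Here the largest force sets the exponent. So
$\beta$ depends on the shape of the potential and is not a property of the
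environment alone.

\section{Summary and open problems}

In Section III we showed that a convex force and a monotone noise correlation
rule out competing escape paths and additional zero modes. The two
ingredients were the inequality (\ref{mink}) and the identity (\ref{sos}). In
Section IV we obtained the rate (\ref{rate}). Under our hypotheses it
replaces Eq.~(37) of \cite{Bolivar}, and (\ref{beta}) fixes the parameter
left open there.

The result concerns the limit $\varepsilon\to0$ with all other parameters
fixed, and we have not estimated the speed of convergence. We have not
treated underdamped motion, memory in the friction, nonconvex forces, or the
range $t_c<t_*$ of (\ref{bol}). The bifurcations reported in \cite{EM}
indicate that some restriction is needed. Finding the largest class of models
with a unique escape path remains open.

\section*{Appendix A: Derivation of the escape rate [Eq.~(\ref{rate})]}

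We first show that one functional of the noise decides whether an attempt to
escape succeeds. We then count the successful attempts. The picture of a
noise-dependent dividing trajectory is that of \cite{BHU}. The compactness
and blocking arguments follow the patterns of \cite{Lions} and \cite{LLR}.
Lemmas \ref{limit}--\ref{exist} do not use Theorem~\ref{one}.

\subsection*{A.1 Deterministic estimates}

For $x=x[h]$ the energy balance gives
\begin{equation}\label{energy}
\frac m2\dot x^2+V(x)=\int_{-\infty}^t(h\dot x-\gamma\dot x^2)
\le\frac1{4\gamma}\int h^2\le\frac{\hat C(0)}{4\gamma}\|h\|^2 .
\end{equation}
In particular $S>0$, and $x[h]$ is bounded below in terms of $\|h\|$.

\begin{lemma}\label{limit}
Let $\kappa>0$, and let $X_n$ be uniformly bounded on $(-\infty,0]$. On
$[-T_n,0]$, with $T_n\to\infty$, suppose that $X_n\le x_b-\kappa$ and that
(\ref{int}) holds with $z=G*h_n+b_n$. If $h_n\to h$ weakly in $H$ and
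$\sup|b_n|\to0$, then $X_n\to x[h]$ locally uniformly on $(-\infty,0]$.
\end{lemma}

\begin{proof}
The functions $X_n-b_n$ are equicontinuous. Any limit $x$ solves (\ref{int})
with $z=G*h$. Let $\overline x$ and $\underline x$ be its upper and lower
limits at $-\infty$. Since $G\ge0$ and $F$ increases,
$k\overline x\le F(\overline x)$ and $k\underline x\ge F(\underline x)$. Thus
$f(\overline x)\ge0\ge f(\underline x)$. As $\overline x<x_b$, both limits
are zero, and $x=x[h]$.
\end{proof}

Now let $x=x[h]$ tend to $x_b$. Let $p>0$ be a bounded solution of $L^Tp=0$,
and put $\chi=F'(x)p=(\Lambda^T+k)p$. Then $\int\chi\,(G*g)=\int pg$. For a
small continuous $v$ we seek a small bounded $u$ and a constant $\Theta$ with
\begin{equation}\label{shift}
u=v-\Theta+G*[F(x+u)-F(x)] .
\end{equation}
The linearized equation is $L(u-v+\Theta)=F'(x)(v-\Theta)$. It has a unique
bounded solution, namely $\Theta=\int\chi v/\int\chi$ and
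\[
u=Uv:=v-\Theta+L^{-1}[F'(x)(v-\Theta)] .
\]
If $\int pg=0$, then $U(G*g)=L^{-1}g$. The operators $U$ and $G*$ are bounded
in the supremum norm. For small $\alpha_0$ they are also bounded in the norm
$\|v\|_*^2=\int e^{-\alpha_0|t|}v^2$.

With $n(u)=f(x+u)-f(x)-f'(x)u$, Eq.~(\ref{shift}) reads $u=U(v+G*n(u))$ and
$\Theta\int\chi=\int\chi v+\int p\,n(u)$. For $\|v\|_\infty\le\rho_0$, with
$\rho_0$ small, the contraction principle solves it. The solution has
$\|u\|_\infty\le K\|v\|_\infty$ and $\|u-Uv\|_*\le K\|v\|_\infty\|v\|_*$, and
$\Theta(v)$ is Lipschitz in the supremum norm. Thus
\begin{equation}\label{exp}
\Theta(v)\int\chi=\int\chi v+\tfrac12Q(v)+O\big(\|v\|_\infty\|v\|_*^2\big),
\quad Q(v)=\int pf''(x)(Uv)^2 .
\end{equation}

\begin{lemma}\label{fate}
Given $K_0$, take $N$ large, $\rho_0$ small, and then $R$ large. Let
$\|v\|_\infty\le\rho_0$. Let $X\ge-K_0$ be continuous, be at most $x_c$
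before time $-2R$, and solve (\ref{int}) on $[-2R,4R]$ with $z=G*h+v$.

(i) If $\Theta(v)\ge R^{-2}$, then $X(R)>x_c$.

(ii) If $\Theta(v)\le-R^{-2}$ and $X\le x_b/2$ on $[-2R,-N]$, then $X<x_c$ on
$[-2R,4R]$ and $X\le x_b/2$ on $[R,4R]$.
\end{lemma}

\begin{proof}
Put $y=x+u$ and $w=(X-y)\operatorname{sgn}\Theta$. Then $w=|\Theta|+G*(aw)$,
where $a>0$ is the difference quotient of $F$ between $X$ and $y$.

For $t\le-N$ the point $y$ is near $0$. By (V1), $a\le k-\alpha$ there
whenever $-K_0\le X\le x_b/2$. In both cases this covers the times in
$[-2R,-N]$ at which $w<0$. The negative part $w_-$ therefore satisfies
\[
w_-(t)\le Ke^{-\alpha(t+2R)}+(k-\alpha)\int_{-2R}^tG(t-s)w_-(s)\,ds
\]
on this interval. Since $\int G=1/k$, it decays exponentially in $t+2R$. So
for $t\ge-R$, the times before $-R$ contribute at most
$Ke^{-\alpha R}\le|\Theta|/2$ to $G*(aw_-)$. Hence $w(-R)>0$, the function
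$w$ has no first zero after $-R$, and $w\ge|\Theta|/2$ on $[-R,4R]$.

Set $d=x_c$ in case (i) and $d=2x_b/3$ in case (ii). For $t\ge N$ the point
$y$ is near $x_b$. By (V1) and the monotonicity of $F$, we have
$aw\ge(k+\alpha)\min(w,d)$ there. Choose $t_0$ with
$\lambda=(k+\alpha)\int_0^{t_0}G>1$. By induction,
$w\ge\min(\lambda^j|\Theta|/2,d)$ on $[N+jt_0,4R]$. Thus $w\ge d$ on
$[R,4R]$, and both claims follow.
\end{proof}

\begin{lemma}\label{exist}
The infimum (\ref{S}) is attained, and every minimizer is $C*p$ for an
instanton $(x,p)$. For each $\rho'>0$ there are $\kappa,\delta>0$ such that
any $h$ with $\frac12\|h\|^2\le S+\delta$ and $\sup x[h]\ge x_b-\kappa$ lies
within $\rho'$ of a minimizer.
\end{lemma}

\begin{proof}
Let $\limsup\frac12\|h_n\|^2\le S$ and $\liminf\sup x[h_n]\ge x_b$. Put
$\kappa_1=x_b/2$, and move the time origin to the first passage of $x[h_n]$
through $x_b-\kappa_1$. A subsequence has a weak limit $h^1$, and
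$x[h^1](0)=x_b-\kappa_1$ by Lemma~\ref{limit}. If $\sup x[h^1]<x_b$, choose
$\kappa_2$ with $\sup x[h^1]<x_b-\kappa_2<x_b$ and repeat, obtaining $h^2$,
and so on.

Each $x[h^j]$ reaches a level that its predecessors miss. So no two of the
$h^j$ are translates, and their time origins separate as $n\to\infty$.
Distant translates are asymptotically orthogonal in $H$, whence
$\sum\|h^j\|^2\le2S$. By (\ref{energy}) each term exceeds a fixed positive
number. The process therefore stops with $\sup x[h^j]\ge x_b$. Then
$\|h^j\|^2\ge2S$, so $h^j$ is a minimizer and the convergence to it is
strong. This proves existence and the last statement.

Let $h$ be a minimizer and $x=x[h]$. Then $x\le x_b$, since otherwise a
smaller multiple of $h$ would be admissible. Suppose $x(t_1)=x_b$. The
derivative of $x(t_1)$ with respect to $h$ has a kernel $\phi_1$, given by a
Neumann series of nonnegative terms that starts with $G(t_1-t)$. By
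Lagrange's rule, $h$ is a positive multiple of $C*\phi_1$. So $h\ge0$
everywhere, and $h>0$ before $t_1$.

Also $m\dot x(t_1)=0$. For $t>t_1$ we then get
$0\le x_b-x(t)\le K\int_{t_1}^t(x_b-x)$. Hence $x=x_b$ and $h=0$ after $t_1$.
But the same argument at time $t_1+1$ gives $h>0$ on $(t_1,t_1+1)$, a
contradiction.

Thus $x<x_b$ and $\limsup_{t\to\infty}x=x_b$. By (\ref{energy}),
$\dot x\in L^2$, so all limit points of $x$ are zeros of $f$. They form a
connected set, and hence $x\to x_b$. If $g\in H$ and $\int pg>0$, then
$\Theta(\lambda G*g)>0$ for small $\lambda>0$. By Lemma~\ref{fate}(i),
$h+\lambda g$ is admissible, so $(h,g)\ge0$. Therefore $h$ is a multiple of
$C*p$, which gives (\ref{inst}).
\end{proof}

\subsection*{A.2 Counting the successful fluctuations}

From now on $(x,p)$ is the instanton, $z^*=G*C*p$, and $R=1/\varepsilon$. Fix
a smooth cutoff $0\le\Pi\le1$, equal to $1$ on $[-4,4]$ and supported in
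$[-5,5]$. For the path $\sqrt\varepsilon\zeta$ define
\begin{align*}
v_s(t)&=\Pi(t/R)\big[\sqrt\varepsilon\zeta(s+t)-z^*(t)\big],\\
Y(s)&=\int\Pi(5t/R)\chi(t)\sqrt\varepsilon\zeta(s+t)\,dt .
\end{align*}
We call $s$ a \emph{$(\rho,\theta)$-mark} if
\[
\dot Y(s)=0,\qquad\|v_s\|_\infty<\rho,\qquad\Theta(v_s)>\theta .
\]
If $\|v_s\|_\infty<\rho$, then on $|\sigma|\le1$
\begin{equation}\label{Y}
Y(s+\sigma)=E\big(p,p(\cdot+\sigma)\big)+O(\rho)+o(1)\quad\text{in }C^2 .
\end{equation}
At $\sigma=0$ the main term has value $2S$, slope $0$ and second derivative
$-E(\dot p)$. So for small $\rho$ we have $\ddot Y\le-E(\dot p)/2$ on a fixed
interval $|\sigma|\le\sigma_0$. There $\dot Y$ has exactly one zero, at
$\sigma=O(\rho)$.

\begin{lemma}\label{rice}
For small fixed $\rho$ and $\theta=o(\varepsilon)$, the mean number of marks
per unit time is $\Gamma(1+o(1))$.
\end{lemma}

\begin{proof}
By the weighted Rice formula \cite[Theorem 6.4]{AW}, this mean is the density
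of $\dot Y(0)$ at $0$ times
$\langle|\ddot Y(0)|\mathbf 1_{\rm mark}\mid\dot Y(0)=0\rangle$. The formula
holds for bounded continuous weights, and it extends to our open conditions
by monotone convergence.

The variables $Y(0)$ and $\dot Y(0)$ are independent. Their variances are
$\varepsilon\lambda_0$ and $\varepsilon\lambda_2$, with
$\lambda_0=2S+O(e^{-\alpha R})$ and $\lambda_2\to E(\dot p)$. Conditioning
also on $Y(0)=\lambda_0+\varepsilon\xi$, we write the mean as
\begin{equation}\label{lap}
\frac{e^{-\lambda_0/2\varepsilon}}{2\pi\sqrt{\lambda_0\lambda_2}}
\int e^{-\xi-\varepsilon\xi^2/2\lambda_0}
\big\langle|\ddot Y(0)|\mathbf 1_{\rm mark}\big\rangle_\xi\,d\xi .
\end{equation}
When $\|v_0\|_\infty<\rho$ we have $|\varepsilon\xi|\le K\rho$ and
$|\ddot Y(0)|\le K$. Gaussian regression then gives
\begin{equation}\label{reg}
v_0=\sqrt\varepsilon\,\zeta_R+O(\varepsilon|\xi|+e^{-\alpha R}),\qquad
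\int\chi v_0=\varepsilon\xi+O(e^{-\alpha R}).
\end{equation}
Here $\zeta_R$ is $\Pi(t/R)$ times the part of $\zeta$ independent of $Y(0)$
and $\dot Y(0)$. It converges in mean square, for the norm $\|\cdot\|_*$, to
the part $\zeta_\perp$ of $\zeta$ independent of $\int p\eta$ and
$\int\dot p\eta$. By (\ref{K}),
$Q(\zeta_\perp)=\sum_{j\ge1}\mu_j\xi_j^2$, with independent standard normal
variables $\xi_j$.

For fixed $\xi$ we have $\|v_0\|_\infty\to0$ and
$|\ddot Y(0)|\to E(\dot p)$ in probability. By (\ref{exp}) and (\ref{reg}),
the mark condition becomes $\xi>-Q(\zeta_\perp)/2$ in the limit. The same two
equations show that at any mark
\[
-\xi\le\Xi:=(1+K\rho)\big[\tfrac12Q(\zeta_R)+K\rho\|\zeta_R\|_*^2+1\big].
\]
The covariance of $\zeta_R$ converges in trace norm, and $\mu_1<1$ by
Theorem~\ref{one}(c). Hence $\langle e^{(1+\rho)\Xi}\rangle$ stays bounded if
$\rho$ is small. This gives uniform integrability, so the integral in
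(\ref{lap}) tends to
\[
E(\dot p)\big\langle e^{Q(\zeta_\perp)/2}\big\rangle
=E(\dot p)\prod_{j\ge1}(1-\mu_j)^{-1/2}.\qedhere
\]
\end{proof}

\subsection*{A.3 From marks to escape}

Let $T\to\infty$ with $\Gamma T$ fixed. We use Borell's inequality
\cite{Borell}: if a set has Gaussian measure at least $1/2$, then its
enlargement by the Cameron--Martin ball of radius $a$ has measure at least
$1-e^{-a^2/2}$. The Cameron--Martin space of $\zeta$ is $G*H$. Since
$\langle|\zeta(t)-\zeta(s)|^2\rangle\le K|t-s|$, the $C^{1/4}$ norm of
$\zeta$ on an interval of length $20R$ is $O(\sqrt{\log R})$ in probability.
So on each such interval, and for fixed $0<\delta\le1$,
\begin{equation}\label{good}
\sqrt\varepsilon\zeta=G*h+b,\qquad\tfrac12\|h\|^2\le S+\delta,\qquad
\|b\|_{C^{1/4}}\le\varepsilon^{1/4},
\end{equation}
except with probability $e^{-(S+\delta)/\varepsilon}$.

Consider the event that (\ref{good}) holds on all such intervals centered at
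integers in $[0,T+20R]$, that $Z\le\varepsilon^{-1/4}$, and that
$|\zeta|\le\varepsilon^{-1/4}$ on $[0,20R]$. Its probability tends to one,
and we work on it. By (W), $X=o(1)$ until time $20R$. After time $R$ the
transient (\ref{trans}) is exponentially small, so it changes $\Theta$ by
$o(\varepsilon^2)$. Moreover $|z|\le K$. At a running minimum of $X$,
Eq.~(\ref{int}) gives $f(X)\le kK$. Hence $X\ge-K_0$ for a constant $K_0$.

The constants are now chosen in this order: $N$ and $\rho_0$; then
$\rho\ll\rho_0$; then $\rho'\ll\rho^2$; then $\kappa<x_b/2$ and
$\delta\le\rho'$ from Lemma~\ref{exist}. Call $t_1\le\min(\tau,T)$ an
\emph{attempt} if $X(t_1)=x_b-\kappa$ and $X\le x_b-\kappa$ on
$[t_1-3R,t_1]$.

\begin{lemma}\label{attempt}
For small $\varepsilon$, each attempt $t_1$ lies within $R/2$ of a time $s$
such that $\dot Y(s)=0$, $\|v_s\|_\infty<\rho$, and $X\le x_b/2$ on
$[s-2R,s-N]$.
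\end{lemma}

\begin{proof}
Suppose this fails along a sequence $\varepsilon_n\to0$. Shift $t_1$ to $0$,
and take a weak limit $h$ of the functions $h_n$ in (\ref{good}). By
Lemma~\ref{limit}, $x[h](0)=x_b-\kappa$. By Lemma~\ref{exist} and
Theorem~\ref{one}(a), $h$ is within $\rho'$ of $(C*p)(\cdot-s_0)$ for some
$s_0$. Also
\[
\limsup\|h_n-h\|^2\le2S+2\delta-\|h\|^2\le K\rho' .
\]
So $G*h_n$ is uniformly within $K\sqrt{\rho'}$ of $z^*(\cdot-s_0)$. By
(\ref{Y}), $\dot Y$ has a zero $s=s_0+O(\sqrt{\rho'})$, and
$\|v_s\|_\infty<\rho$.

Now take any times $t_n\in[s-2R,\min(0,s-N)]$, and apply Lemma~\ref{limit}
with origin $t_n$. Along a subsequence, $X(t_n)\to x[\tilde h](0)$, where
\[
|G*\tilde h|\le\sup_{t\le1-N}|z^*|+K\sqrt{\rho'}\quad\text{on }(-\infty,0].
\]
By (W) the limit is below $x_b/4$, as $N$ is large and $\rho'$ is small. So
$X\le x_b/2$ on the whole interval for large $n$. Since $X(0)>x_b/2$, the
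interval ends at $s-N$. The statement thus holds for large $n$, a
contradiction.
\end{proof}

We draw two conclusions.

(A) If there is a $(\rho,2\varepsilon^2)$-mark in $[10R,T-R]$, then
$\tau\le T$. This is Lemma~\ref{fate}(i).

(B) If there is no $(\rho,-2\varepsilon^2)$-mark in $[10R,T+R]$, then
$\tau>T$. Indeed, the first visit to $x_b-\kappa$, if it occurs by time $T$,
is an attempt. The time $s$ of Lemma~\ref{attempt} is not a mark, so
$\Theta(v_s)\le-2\varepsilon^2$. By Lemma~\ref{fate}(ii), the particle does
not escape before $s+4R$, and $X\le x_b/2$ on $[s+R,s+4R]$. Its next visit to
$x_b-\kappa$ is therefore again an attempt, and the argument repeats.

\subsection*{A.4 The exponential law}

Let $T_1=e^{S/8\varepsilon}$. We first show that, for the marks of
Lemma~\ref{rice},
\begin{equation}\label{block}
\mathbb P(\text{a block of length $T_1$ contains a mark})
=\Gamma T_1(1+o(1)).
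\end{equation}
Two marks within distance $R$ would make two translates of $z^*$ agree up to
$2\rho+o(1)$. For small $\rho$ they would then be within $\sigma_0$ of each
other, which (\ref{Y}) excludes.

Two marks farther apart give two points of the lattice $\rho\mathbb Z$ at
which $Y\ge2S-K\rho$. The sum of these two values of $Y$ has variance
$\varepsilon(4S+o(1))$. So a block has two or more marks with probability
$O(T_1^2e^{-7S/4\varepsilon})$. It has at most $T_1$ marks, so this event
contributes $o(\Gamma T_1)$ to their mean number. Lemma~\ref{rice} now gives
(\ref{block}).

Next we make the blocks independent. By (N), the covariance of $\zeta$ is
$O(1/(1+|t|))$, and its spectral density $\Sigma$ is $O(1/(1+\omega^2))$.
Multiply the covariance by $(1-|t|/T_0)_+$, with $T_0=\sqrt{T_1}$. The new
density $\tilde\Sigma$ is a Fej\'er average of $\Sigma$ and obeys the same
bound. By Plancherel's theorem,
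$\|\Sigma-\tilde\Sigma\|_{L^2}\le KT_0^{-1/2}$. Splitting the integral at
$|\omega|=T_0^{1/3}$ gives
\[
\int(1+|\omega|^{1/2})\,|\Sigma-\tilde\Sigma|\,d\omega\le KT_0^{-1/6}.
\]
Build $\zeta$ and the new process $\tilde\zeta$ from the same white noise.
Their difference has spectral density
$(\Sigma^{1/2}-\tilde\Sigma^{1/2})^2\le|\Sigma-\tilde\Sigma|$. Its supremum
on a unit interval therefore has Gaussian tails on the scale $T_0^{-1/12}$.
By a union bound, $|\zeta-\tilde\zeta|\le\varepsilon^{12}$ on $[-2T,2T]$,
except with probability $e^{-3S/\varepsilon}$.

Suppose this bound and (\ref{good}) hold. By (\ref{Y}), passing from one
process to the other moves the zero of $\dot Y$ at a mark by
$O(\varepsilon^{12})$. By H\"older continuity, it changes $v_s$ and
$\Theta(v_s)$ by $O(\varepsilon^3)$. So a $(\rho,2\varepsilon^2)$-mark of
$\zeta$ gives a nearby $(2\rho,0)$-mark of $\tilde\zeta$. Any such mark of
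$\tilde\zeta$ in turn gives a $(3\rho,-2\varepsilon^2)$-mark of $\zeta$. For
one block the exceptional events have probability $o(\Gamma T_1)$. Hence
(\ref{block}) holds for the $(2\rho,0)$-marks of $\tilde\zeta$ too.

Divide $[0,T]$ into blocks of length $T_1$ separated by gaps of length
$2T_0$. For $\tilde\zeta$ the blocks are independent, so the probability that
none contains a mark tends to $e^{-\Gamma T}$.

Finally, consider the $(3\rho,-2\varepsilon^2)$-marks of $\zeta$ in
$[0,T+R]$. By Lemma~\ref{rice}, the mean number of those that are not
$(\rho,2\varepsilon^2)$-marks tends to zero. So does the mean number within
unit distance of a gap, or within $2T_1$ of either end. Thus the probability
of having no mark of the kind in (A) tends to $e^{-\Gamma T}$, and the same
holds for (B). It follows that $\mathbb P(\tau>T)\to e^{-\Gamma T}$.
Monotonicity in $T$ makes the convergence uniform, and Theorem~\ref{two} is
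proved.

\section*{Appendix B: A solvable example}

Take $m=0$, $\gamma=1$ and, after a shift of origin, $f(x)=x^2-1$ near
$[-1,1]$. The barrier height is $4/3$. Write $h=C*p$ and $p=\psi^2$. The
Riccati substitution $x=-\dot\psi/\psi$, familiar from \cite{FL}, turns
(\ref{inst}) into the Hartree equation
\[
(1-\partial_t^2)\psi=(C*\psi^2)\psi .
\]
In the notation of Section III, the eigenvalue problem is $\mu Lu=C*(pq)$
with $\dot q=-2u$. For $a=\psi q$ it reads
\begin{equation}\label{eig}
(1-\partial_t^2-h)\,a=\frac2\mu\,\psi\;C*(\psi a).
\end{equation}
We use the P\"oschl--Teller spectrum: for a positive integer $n$, the
equation $-w''+n^2w=\lambda\,\mathrm{sech}^2(y)\,w$ has a nonzero $L^2$
solution exactly when $\lambda=l(l+1)$ with an integer $l\ge n$. This
solution is unique up to a factor, and it equals $\mathrm{sech}^ny$ times a
polynomial in $\tanh y$.

As a check, let $C=2\delta$. Then $\psi=\mathrm{sech}\,t$, $S=4/3$ and
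$E(\dot p)/E(p)=4/5$. Equation (\ref{eig}) gives $2+4/\mu=l(l+1)$, and $l=2$
is the translation mode. The product is
\[
\prod_{l\ge3}\frac{(l-2)(l+3)}{(l-1)(l+2)}=\frac15 .
\]
So $\Gamma=\pi^{-1}e^{-4/3\varepsilon}$, which is Kramers' value.

Now let $C(t)=e^{-|t|}$. This noise has the same zero-frequency strength, and
its correlation time is twice the relaxation time in the well. Since
$(1-\partial_t^2)C=2\delta$, one verifies that
\[
x=\tanh\frac t2,\qquad h=\frac32\,\mathrm{sech}^2\frac t2,\qquad
p=\frac98\,\mathrm{sech}^4\frac t2
\]
solve (\ref{inst}). This is the soliton of Karamzin and Sukhorukov \cite{KS}
in other variables. By Theorem~\ref{one} it is the optimal path. Elementary
integrals give $E(p)=18/5$ and $E(\dot p)=36/35$.

Here $\psi=h/\sqrt2$. With $b=C*(\psi a)$, Eq.~(\ref{eig}) becomes
\[
(1-\partial_t^2)\begin{pmatrix}a\\ b\end{pmatrix}
=h\begin{pmatrix}1&\sqrt2/\mu\\ \sqrt2&0\end{pmatrix}
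\begin{pmatrix}a\\ b\end{pmatrix}.
\]
The eigenvalues $\lambda$ of the matrix obey $\lambda(\lambda-1)=2/\mu$. The
negative one supports no $L^2$ solution. The other exceeds $1$, and with
$y=t/2$ it requires $6\lambda=l(l+1)$. Hence
\[
\mu=\frac{72}{(l-2)\,l\,(l+1)(l+3)},\qquad l=3,4,\dots,
\]
and $l=3$ is the translation mode. The remaining product is
\[
\prod_{l\ge4}\frac{(l-3)(l+4)}{(l-2)(l+3)}
\prod_{l\ge4}\Big(1+\frac6{l(l+1)}\Big)
=\frac17\cdot\frac{\cosh(\pi\sqrt{23}/2)}{72\pi}.
\]
The first factor telescopes. The second follows from Euler's product for the
cosine, in the form
$\prod_{l\ge1}[1+y/l(l+1)]=\cosh(\pi\sqrt{y-1/4})/\pi y$. Substituting in
(\ref{rate}), we obtain
\begin{equation}
\Gamma=\frac{6}{\sqrt{\pi\cosh(\pi\sqrt{23}/2)}}\;e^{-9/(5\varepsilon)} .
\end{equation}
The color of the noise raises the activation energy from $4/3$ to $9/5$, and
it lowers the prefactor from $1/\pi$ to about $0.11$.

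\end{document}
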